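\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\I{{\mathbb I}}
\def\F{\overline F}
\def\cL{{\mathcal L}}

\begin{document}
\title[Maxima over random time intervals]
{Heavy-tailed maxima over random time intervals:\\
a short proof by Lyapunov functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotics of Foss, Korshunov and Palmowski for the
maximum of a heavy-tailed compound renewal process with negative drift, up to a
random time that does not depend on the future increments. The lower and the upper
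bound each come from the one-step drift of an explicit function. No cycles, ladder
heights, renewal theorems or Kesten-type bounds are used. We also show that the
uniformity, as originally stated, can fail for times that select long first
inter-jump intervals. We prove a corrected statement, which agrees with the original
one for stopping times and for independent times. The same functions give the
theorem for L\'evy processes, without its remainder term.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{intro}

This paper concerns the probability that a heavy-tailed process with negative drift
exceeds a high level before a random time $\tau$, possibly infinite. Foss, Korshunov
and Palmowski \cite{FKP} gave asymptotics for this probability, uniform in $\tau$, for
compound renewal processes and for L\'evy processes. Our aim is to derive them by a
short direct argument. Their statement for compound renewal processes needs one
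correction, which is explained after Theorem \ref{th:crp}.

We begin with the class of distributions. Write $\F(x)=F(x,\infty)$. A distribution $F$
with finite mean and $\F>0$ is \emph{strong subexponential}, $F\in\mathcal S^*$, if
\begin{equation}\label{Sstar}
\int_0^x\F(x-u)\F(u)\,du\ \sim\ 2\F(x)\int_0^\infty\F(u)\,du
\quad\text{as }x\to\infty;
\end{equation}
see Kl\"uppelberg \cite{Kl}. We use two textbook facts about such an $F$
\cite[Theorem 3.27 and Corollary 3.18]{FKZ}. First, $F$ is subexponential, and hence
\emph{long-tailed}: $\F(x+h)\sim\F(x)$ for each fixed $h$. Second, if
$\overline G(x)=o(\F(x))$, then $\overline{F*G}(x)\sim\F(x)$.

The two classes of random times are those of \cite{FKP}.

\begin{definition}\label{def1}
A time $\tau\in[0,\infty]$ \emph{does not depend on the future increments} of a process
$X$ if, for each $t>0$, the pair $((X_s)_{s\le t},\I\{\tau\le t\})$ is independent of
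$(X_{t+v}-X_t)_{v>0}$.
\end{definition}

\begin{definition}\label{def2}
A time $\tau\in[0,\infty]$ has this property \emph{with respect to epochs} $\{T_n\}$ if,
for each $n\ge1$, the pair $((X_s)_{s<T_n},\I\{\tau<T_n\})$ is independent of
$(X_{T_n+v}-X_{T_n-0})_{v\ge0}$.
\end{definition}

Our main object is the \emph{compound renewal process with linear component}
\[
X_t=\sum_{i=1}^{N_t}Y_i+ct,\qquad M_t=\sup_{s\le t}X_s .
\]
Here $N$ is a renewal process with epochs $0=T_0<T_1<\ldots$ and $\E T_1<\infty$. The
jumps $Y_i$ are i.i.d.\ with distribution $F$ and are independent of $N$. As in the
arguments of \cite{FKP}, the epochs count as part of the trajectory, even if a jump has
size zero. We assume that
\begin{equation}\label{ass}
\E(Y_1+cT_1)=-a<0,\qquad F\in\mathcal S^*,\qquad \P\{cT_1>x\}=o(\F(x)).
\end{equation}
The last condition is void for $c\le0$. Put
\[
H_\tau(x):=\frac1a\,\E\int_x^{x+aN_\tau}\F(y)\,dy .
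\]
All terms $o(1)$ refer to $x\to\infty$. \emph{Uniformly} means that they are bounded by
a vanishing function of $x$ which does not depend on $\tau$.

\begin{Theorem}\label{th:crp}
Assume \eqref{ass}, and let $\mathcal T$ be the class of all times satisfying
Definition \ref{def2}.

{\rm(i)} Let $q$ be an integrable function on $[0,\infty)$, with $q(u)=o(\F(u))$ if $c>0$.
Then
\begin{equation}\label{main}
(1+o(1))H_\tau(x)\ \le\ \P\{M_\tau>x\}\ \le\ (1+o(1))H_\tau(x)+\P\{cT_1>x\},
\end{equation}
uniformly over all $\tau\in\mathcal T$ such that
\begin{equation}\label{Q}
\P\{|c|T_1>u,\ \tau\ge T_1\}\le q(u)\,\P\{\tau\ge T_1\}\quad\text{for all }u\ge0 .
\end{equation}

{\rm(ii)} Uniformly over all $\tau\in\mathcal T$,
\[
\P\{M_\tau>x\}=(1+o(1))H_\tau(x)+o(\F(x)).
\]

{\rm(iii)} If $c\le0$, then, uniformly over all $\tau\in\mathcal T$,
\[
\P\{M_\tau>x\}=\frac{1+o(1)}a\,\E\int_{x-cT_1}^{x-cT_1+aN_\tau}\F(y)\,dy .
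\]
\end{Theorem}

For $c\le0$ the last term in \eqref{main} is zero. So \eqref{main} is the conclusion of
\cite[Theorem 5]{FKP}, with constant $1$ in the remainder $O(\P\{cT_1>x\})$. There it is
asserted uniformly over all of $\mathcal T$, without \eqref{Q}. \emph{In that generality
the assertion is false}, both for $c<0$ and for $c>0$; see Example \ref{ex:counter}.

Condition \eqref{Q} asks that the assumptions on $T_1$ survive conditioning on
$\{\tau\ge T_1\}$. It is no restriction if $c=0$ or $T_1$ is bounded. A single $q$ serves
all stopping times and all independent times, and every individual $\tau\in\mathcal T$
satisfies \eqref{Q} with some $q$; see Section \ref{sec:ex}. Parts (ii) and (iii) describe
what is true on the whole of $\mathcal T$.

The choice $c=0$, $T_n=n$ gives the theorem for random walks \cite[Theorem 7]{FKP},
exactly as stated there. For random walks, the first descending ladder epoch was treated
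by Asmussen \cite{A}, stopping times with finite mean by Foss and Zachary \cite{FZ}, and
constant times by Korshunov \cite{K2002}. Uniformity over stopping times is due to Foss,
Palmowski and Zachary \cite{FPZ}, who also allow non-linear boundaries. They start from
Asmussen's theorem, pass through bounded and dominated times, and then cut the path into
up- and downcrossing cycles. The proof in \cite{FKP} uses two families of cycles,
Blackwell's renewal theorem, a local bound for ladder heights and Kesten's bound for
densities.

The work closest to ours in method is that of Denisov and Wachtel \cite{DW}. They show
that the integrated tail of $F$ gives a supermartingale while the walk is far from the
level $x$, and deduce the asymptotics for $\tau=\infty$ and for the ladder epoch.
Lyapunov functions for heavy-tailed walks are also used in rare-event simulation, see
Blanchet, Glynn and Liu \cite{BGL}. We add two things to the idea of \cite{DW}. First, we
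continue the integrated tail linearly, so that the supermartingale inequality holds all
the way up to the level (Lemma \ref{l:Phi}). Second, we subtract its tangent at the mean
position of the walk, with the linear term capped from above, see \eqref{U}. The drift of
the resulting function has a \emph{deterministic} upper bound. Uniformity in $\tau$ then
follows by summation, as in the proof of Wald's identity by Kolmogorov and Prokhorov
\cite{KP}. In the lower bound we keep the decomposition by the first big jump from
\cite{FPZ,FKP}, and replace the cycles by one drift inequality.

The same functions work in continuous time.

\begin{Theorem}\label{th:levy}
Let $X$ be a L\'evy process with $X_0=0$ and $\E X_1=-m<0$, and let the distribution of
$X_1$ belong to $\mathcal S^*$. Then
\[
\P\{M_\tau>x\}=\frac{1+o(1)}m\,\E\int_x^{x+m\tau}\P\{X_1>y\}\,dy,
\]
uniformly over all $\tau$ satisfying Definition \ref{def1}.
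\end{Theorem}

This is \cite[Theorem 9]{FKP} without its remainder $O(e^{-\beta x})$. For constant times
the result is due to Korshunov \cite{K2018}.

Section \ref{sec:ex} discusses condition \eqref{Q}. Theorem \ref{th:crp} is proved in
Section \ref{sec:crp} and Theorem \ref{th:levy} in Section \ref{sec:levy}. An optional
sampling lemma, needed only for L\'evy processes, is proved in the Appendix.

\section{Independence of the future and the first interval: examples}\label{sec:ex}

Definition \ref{def2} lets the event $\{\tau\ge T_1\}$ depend on $T_1$ in an arbitrary
way. It can therefore prescribe the position $cT_1$ from which the first jump is made.

\begin{Example}\label{ex:counter}
Let $N$ be a Poisson process of rate $1$, let $\F(y)=(y+4)^{-2}$ for $y\ge-3$, and let
$c=\pm1$. Then $\E Y_1=-2$ and \eqref{ass} holds. For $L>0$ put
$\tau_L:=T_1\I\{T_1>L\}$. We have $\{\tau_L<T_1\}=\{T_1\le L\}$, and $\tau_L<T_n$ for all
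$n\ge2$. Hence $\tau_L\in\mathcal T$, and $H_{\tau_L}(x)\sim e^{-L}\F(x)$ uniformly in $L$.

If $c=-1$ and $L=x$, then
\[
\P\{M_{\tau_L}>x\}\le e^{-x}\F(2x)\sim\tfrac14H_{\tau_L}(x).
\]
If $c=1$ and $L=x/2$, then
\[
\P\{M_{\tau_L}>x\}\ge e^{-x/2}\F(x/2)\sim4H_{\tau_L}(x),
\qquad \P\{cT_1>x\}=e^{-x}=o(H_{\tau_L}(x)).
\]
In both cases \eqref{main} is not uniform over $\mathcal T$, whatever constant is put in
front of its last term.
\end{Example}

The step of \cite{FKP} that fails here is the second half of Lemma 20, which says that
conditioning on $\{\tau\ge T_1\}$ preserves the law of $X$. Whenever that conclusion is
true, \eqref{Q} holds with $q_0(u):=\P\{|c|T_1>u\}$. The function $q_0$ is admissible in
Theorem \ref{th:crp}(i), by \eqref{ass} and $\E T_1<\infty$.

\begin{Example}
If $c=0$ or $T_1$ is bounded, then \eqref{Q} holds for all $\tau$, with $q$ the indicator
of a bounded interval. In general, it holds with $q=q_0/p$ for all $\tau$ such that
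$\P\{\tau\ge T_1\}\ge p>0$. It is trivial if $\P\{\tau\ge T_1\}=0$.
\end{Example}

\begin{Example}
Suppose that $\P\{\tau\ge T_1\mid T_1=t\}$ is non-increasing in $t$. An increasing and a
decreasing function of $T_1$ are negatively correlated, so \eqref{Q} holds with $q=q_0$.
This covers all times independent of the process. It also covers all stopping times of
the filtration of $(X,N)$. Indeed, $\{T_1>t\}$ is an atom of this filtration at time $t$,
so $\{\tau\ge T_1\}=\{T_1\le s\}$ for some constant $s\in[0,\infty]$. By averaging, the
same $q_0$ serves stopping times that use additional independent randomness.
\end{Example}

\section{Proof of Theorem \ref{th:crp} for compound renewal processes}\label{sec:crp}

We observe the process just before its jumps. Put $\nu:=N_\tau$ and
\[
D_n:=T_{n+1}-T_n,\qquad \xi_n:=Y_n+cD_n,\qquad S_n:=\xi_1+\ldots+\xi_n,\qquad S_0:=0 .
\]
Then $\E\xi_n=-a$, $X_{T_n}=cT_1+S_{n-1}+Y_n$ and $X_{T_{n+1}-0}=cT_1+S_n$. Since
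$\{\nu\ge n\}=\{\tau\ge T_n\}$, Definition \ref{def2} implies that, for each $n\ge1$,
\begin{equation}\label{ind}
(Y_n,D_n)\ \text{ is independent of }\ \bigl(\I\{\nu\ge n\},\ T_1,\ (Y_k,D_k)_{k<n}\bigr).
\end{equation}
We first find the asymptotics for
\[
M^*:=\sup_{T_1\le t\le\tau}X_t-cT_1\qquad(M^*:=-\infty\text{ if }\nu=0).
\]
The lower bound is Proposition \ref{p:lower} and the upper bound is Proposition
\ref{p:upper}. The shift by $cT_1$ is restored at the end of the section.

We write $H=H_\tau$. Long-tailedness gives $H(x+h)\sim H(x)$ uniformly, for each fixed
$h$. Two further remarks are used in both bounds.

First, let $U_n=u_n(S_n)$ with Lipschitz functions $u_n$ and $U_0=0$. Let $\sigma$ be a
first passage time of $S$, or $\sigma\equiv\infty$. Summing the increments of $U$ and
using \eqref{ind}, we get, for every integer $k$,
\begin{equation}\label{wald}
\E U_{\nu\wedge\sigma\wedge k}=\sum_{n=1}^k\E\{\Delta_n;\ \nu\ge n,\ \sigma\ge n\},
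\qquad \Delta_n:=\E\{U_n-U_{n-1}\mid S_{n-1}\}.
\end{equation}

Second, for $h>0$ let $f$ be a smoothed positive part. That is, $f$ is a convex $C^2$
function with $f=0$ on $(-\infty,0]$, $f'=1$ on $[h,\infty)$ and $f''\le2/h$. Then
$0\le f'\le1$ and
\begin{equation}\label{taylor}
f(z+v)-f(z)-vf'(z)\le\min(|v|,v^2/h).
\end{equation}
So, for an integrable random variable $\zeta$ and all $z$,
\begin{equation}\label{f}
\E f(z+\zeta)-f(z)\le f'(z)\E\zeta+\delta_h,\qquad
\delta_h:=\E\min(|\zeta|,\zeta^2/h),
\end{equation}
and $\delta_h\to0$ as $h\to\infty$ by dominated convergence.

\begin{Proposition}\label{p:lower}
Uniformly over $\tau\in\mathcal T$, $\P\{M^*>x\}\ge(1+o(1))H(x)$.
\end{Proposition}

\begin{proof}
Fix $b>a$ and $h>0$. Put $Z_n:=-S_n-bn$, $g_n:=\F(x+h+bn)$ and $U_n:=g_nf(Z_n)\ge0$.
Since $g_n\le g_{n-1}$, inequality \eqref{f} with $\zeta=-\xi_1-b$ gives
\[
\Delta_n\le g_{n-1}\bigl(\delta_h-(b-a)\I\{Z_{n-1}\ge h\}\bigr).
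\]
By \eqref{wald} with $\sigma\equiv\infty$ and $k\to\infty$,
\begin{equation}\label{occ}
\sum_{n\ge1}g_{n-1}\P\{\nu\ge n,\ Z_{n-1}\ge h\}\le\frac{\delta_h}{b-a}\,\Sigma,
\qquad \Sigma:=\sum_{n\ge1}g_{n-1}\P\{\nu\ge n\}.
\end{equation}

Let $p:=\P\{M^*>x\}$ and $A_n:=\{S_{k-1}+Y_k\le x\text{ for all }k<n\}$. On the event
\[
A_n\cap\{\nu\ge n,\ Z_{n-1}<h\}\cap\{Y_n>x+h+b(n-1)\}
\]
we have $S_{n-1}+Y_n>x$. Hence these events are disjoint, and each implies $M^*>x$. Also
$\P(\{\nu\ge n\}\setminus A_n)\le p$. By \eqref{ind} and \eqref{occ},
\[
p\ \ge\ \sum_{n\ge1}g_{n-1}\bigl(\P\{\nu\ge n\}-\P\{\nu\ge n,\ Z_{n-1}\ge h\}-p\bigr)
\ \ge\ \Bigl(1-\frac{\delta_h}{b-a}\Bigr)\Sigma-p\sum_{n\ge0}g_n .
\]
Here $\sum_n g_n\to0$ as $x\to\infty$, and
\[
\Sigma\ \ge\ \frac1b\,\E\int_{x+h}^{x+h+b\nu}\F(y)\,dy\ \ge\ \frac ab\,H(x+h).
\]
Let $x\to\infty$, then $h\to\infty$, and then $b\downarrow a$.
\end{proof}

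For the upper bound we flatten the tail $\F$ to the left of a large level $R$. Given $b>0$
and $R>0$, put
\[
r:=b/\F(R),\qquad w(y):=\F(y\vee R)\,\I\{y\ge-r\},\qquad \Phi(y):=\int_y^\infty w(u)\,du .
\]
The function $\Phi$ is non-increasing, it is convex on $[-r,\infty)$, and
\begin{equation}\label{top}
\Phi(y)\ge r\F(R)=b\quad\text{for }y\le R-r .
\end{equation}
By long-tailedness, for each fixed $h>0$,
\begin{equation}\label{flat}
\inf_{y\ge-r}\frac{w(y+h)}{w(y)}\to1\quad\text{as }R\to\infty .
\end{equation}

\begin{Lemma}\label{l:Phi}
Let $F\in\mathcal S^*$, and let $\xi$ be an integrable random variable with
$\overline G(u):=\P\{\xi>u\}\le(1+o(1))\F(u)$. Fix $b,\varepsilon>0$. Then, for all
sufficiently large $R$,
\[
\E\Phi(y-\xi)-\Phi(y)\le(\E\xi+b+\varepsilon)\,w(y)\quad\text{for all }y\ge-r .
\]
\end{Lemma}

\begin{proof}
The left-hand side equals $I_+-I_-$, where
\[
I_+:=\int_0^{y+r}w(y-u)\overline G(u)\,du,\qquad I_-:=\E\int_0^{\xi^-}w(y+u)\,du .
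\]
Choose $h$ so large that $\E(\xi^-\wedge h)>\E\xi^--\varepsilon/2$, that
$\overline G\le2\F$ on $[h,\infty)$, and that $4\int_h^\infty\F(u)\,du<\varepsilon/2$. By
\eqref{flat}, for large $R$,
\[
I_-\ge w(y+h)\,\E(\xi^-\wedge h)\ge(\E\xi^--\varepsilon/2)\,w(y).
\]
It remains to show that $I_+\le(\E\xi^++b+\varepsilon/2)\,w(y)$.

If $y\le R$, then $w(y)$ is the maximum of $w$, so $I_+\le w(y)\E\xi^+$. Let now
$y>R\ge2h$, so that $w(y)=\F(y)$. Split the integral at $h$ and $y-h$, and use
$w\le\min(\F,\F(R))$:
\[
I_+\le\F(y-h)\,\E\xi^++2\int_h^{y-h}\F(y-u)\F(u)\,du+(b+h\F(R))\,\overline G(y-h).
\]
By \eqref{Sstar} and long-tailedness, the middle integral is equivalent to
$2\F(y)\int_h^\infty\F(u)\,du$ as $y\to\infty$. Therefore
\[
\limsup_{R\to\infty}\ \sup_{y>R}\frac{I_+}{w(y)}\le\E\xi^++4\int_h^\infty\F(u)\,du+b
<\E\xi^++b+\varepsilon/2 .\qedhere
\]
\end{proof}

\begin{Proposition}\label{p:upper}
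Uniformly over $\tau\in\mathcal T$, $\P\{M^*>x\}\le(1+o(1))H(x)$.
\end{Proposition}

\begin{proof}
We have $\P\{\xi_1>u\}\le(1+o(1))\F(u)$. This is obvious for $c\le0$, and for $c>0$ it
follows from \eqref{ass} and the second fact quoted after \eqref{Sstar}. Fix $b\in(0,a)$
and $h>0$. By Lemma \ref{l:Phi} with $\varepsilon=a-b$, we may fix $R$ such that
\begin{equation}\label{super}
\E\Phi(y-\xi_1)\le\Phi(y)\quad\text{for all }y\ge-r .
\end{equation}
The function $\chi(z):=z-f(z)$ satisfies $\chi(z)\le\min(z,h)$. By \eqref{f} with the
centred variable $\zeta=\xi_1+a$, it also satisfies $\E\chi(z+\zeta)\ge\chi(z)-\delta_h$.
For $x\ge R$ put
\[
g_n:=\F(x+an),\qquad Z_n:=S_n+an,\qquad \sigma:=\min\{n:S_n>x+r\},
\]
and consider
\begin{equation}\label{U}
U_n:=\Phi(x-S_n)-\Phi(x+an)-g_n\chi(Z_n),\qquad U_0=0 .
\end{equation}
This sequence has three properties.

(a) If $n<\sigma$, then $U_n\ge0$. Indeed, $x-S_n\ge-r$, and $w$ is non-increasing on
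$[-r,\infty)$, so
\[
\Phi(x-S_n)-\Phi(x+an)=\int_{x-S_n}^{x+an}w(u)\,du\ \ge\ g_nZ_n\ \ge\ g_n\chi(Z_n).
\]

(b) If $\sigma<\infty$, then $U_\sigma\ge b-\Phi(x)-h\F(x)=b-o(1)$, by \eqref{top}.

(c) On $\{\sigma\ge n\}$ the first term in \eqref{U} has non-positive drift, by
\eqref{super}. The second term increases by at most $ag_{n-1}$. Hence
\begin{align*}
\Delta_n&\le ag_{n-1}+g_{n-1}\chi(Z_{n-1})-g_n\bigl(\chi(Z_{n-1})-\delta_h\bigr)\\
&\le ag_{n-1}+h(g_{n-1}-g_n)+\delta_hg_n\ =\ (a+\delta_h+o(1))\,g_n ,
\end{align*}
where $o(1)$ is uniform in $n$ because $F$ is long-tailed.

Substituting (a)--(c) into \eqref{wald} and letting $k\to\infty$, we obtain
\[
(b-o(1))\,\P\{\sigma\le\nu,\ \sigma<\infty\}
\le(a+\delta_h+o(1))\sum_{n\ge1}g_n\P\{\nu\ge n\}
\le(a+\delta_h+o(1))\,H(x).
\]

It remains to pass from $S$ to $M^*$. With $c^-=\max(-c,0)$, we claim that, for $L>0$,
\[
\P\{c^-T_1\le L\}\,\P\{M^*>x+r+L\}\le\P\{\sigma\le\nu,\ \sigma<\infty\}.
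\]
For $c\ge0$ this holds because $M^*\le\sup_{n\le\nu}S_n$. For $c<0$ we have
$M^*=\sup_{1\le n\le\nu}(S_{n-1}+Y_n)$. Consider the event that $n\le\nu$ and that $n$ is
the first index with $S_{n-1}+Y_n>x+r+L$. It is independent of $D_n$, by \eqref{ind} and
the independence of $Y_n$ and $D_n$. Together with $|c|D_n\le L$, it implies $S_n>x+r$.
Summing over $n$ proves the claim.

Since $H(x)\sim H(x+r+L)$, the proposition follows on letting $x\to\infty$, and then
$h,L\to\infty$ and $b\uparrow a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crp}]
Put $J(y):=a^{-1}\int_y^{y+a\nu}\F(u)\,du$, so that $H=\E J$. Then
\begin{equation}\label{J}
0\le J(y)-J(z)\le\frac{\I\{\nu\ge1\}}a\int_y^z\F(u)\,du\quad\text{for }y\le z .
\end{equation}
The two propositions use only \eqref{ind}, and their error terms depend only on the law of
$(Y_1,D_1)$. Conditioning on $T_1$ preserves both \eqref{ind} and this law. Hence, for
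almost every $t$,
\begin{equation}\label{cond}
\P\{M^*>y\mid T_1=t\}=(1+o(1))\,\E\{J(y)\mid T_1=t\}\quad\text{as }y\to\infty,
\end{equation}
uniformly in $t$ and in $\tau\in\mathcal T$.

We treat (i) and (ii) together. Let $\rho(u):=\P\{|c|T_1>u,\ \nu\ge1\}$. Then
$\rho\le\theta q$, where $\theta:=\P\{\nu\ge1\}$ in case (i), while $\theta:=1$ and
$q:=q_0$ in case (ii). It suffices to prove \eqref{main} up to a uniform additive error
$\theta\,o(\F(x))$. In case (i) this error is $o(H(x))$, because $H(x)\ge\theta\F(x+a)$.
In case (ii) the term $\P\{cT_1>x\}$ is $o(\F(x))$, by \eqref{ass}.

Let $c\le0$ and $x>0$. Then $\{M_\tau>x\}=\{M^*>x+|c|T_1\}$, so \eqref{cond} gives
\[
\P\{M_\tau>x\}=(1+o(1))\,\E J(x+|c|T_1).
\]
This is (iii). By \eqref{J}, for every $h>0$,
\[
H(x)\ \ge\ \E J(x+|c|T_1)\ \ge\ H(x+h)-\frac{\theta\F(x)}a\int_h^\infty q(u)\,du .
\]
Letting $x\to\infty$ and then $h\to\infty$ gives (i) and (ii).

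Let $c>0$. Then $M^*\le M_\tau\le cT_1+\max(M^*,0)$, and the lower bound is Proposition
\ref{p:lower}. For the upper bound fix $\varepsilon>0$. Choose $h$ so large that
$q\le\varepsilon\F$ on $[h,\infty)$ and the $o(1)$ in \eqref{cond} is at most
$\varepsilon$ for $y\ge h$. For $x\ge2h$, distinguish the cases $cT_1>x$,
$x-h<cT_1\le x$ and $cT_1\le x-h$:
\[
\P\{M_\tau>x\}\le\P\{cT_1>x\}+\rho(x-h)+(1+\varepsilon)\,\E\{J(x-cT_1);\ cT_1\le x\}.
\]
Here $\rho(x-h)\le\varepsilon\theta\F(x-h)$. By \eqref{J} and \eqref{Sstar}, the last
expectation is at most
\[
H(x-h)+\frac1a\int_h^x\F(x-u)\rho(u)\,du\ \le\ H(x-h)+\varepsilon\theta\,O(\F(x)),
\]
where the implied constant depends only on $F$ and $a$. Let $x\to\infty$ and then
$\varepsilon\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{th:levy} for L\'evy processes}\label{sec:levy}

Let $\Pi$ be the L\'evy measure of $X$ and $A$ its Gaussian variance. Put
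$\lambda:=\Pi\{|v|\ge1\}$, and let $\xi$ have the distribution
$F:=\Pi(\,\cdot\cap\{|v|\ge1\})/\lambda$. By \cite[Corollary 8]{K2018}, the hypothesis of
the theorem implies that $F\in\mathcal S^*$ and $\P\{X_1>x\}\sim\lambda\F(x)$. So we must
show that $\P\{M_\tau>x\}=(1+o(1))H(x)$ uniformly, where now
\[
H(x):=\frac\lambda m\,\E\int_x^{x+m\tau}\F(y)\,dy=\lambda\,\E\int_0^\tau\F(x+mt)\,dt .
\]

The generator of $X$ is
\[
\cL u(z)=-mu'(z)+\frac A2u''(z)+\int\bigl(u(z+v)-u(z)-vu'(z)\bigr)\Pi(dv).
\]
By \eqref{taylor}, the counterpart of \eqref{f} is
\begin{equation}\label{fL}
\cL f\le-mf'+\delta_h,\qquad
\delta_h:=\frac Ah+\int\min(|v|,v^2/h)\,\Pi(dv)\to0\quad\text{as }h\to\infty .
\end{equation}
The same holds for the generator of $-X$, with $m$ in place of $-m$. The counterpart of
\eqref{wald} rests on the next lemma, which is proved in the Appendix.

\begin{Lemma}\label{l:os}
Let $\tau$ satisfy Definition \ref{def1} and let $k>0$. Let $K$ be a c\`adl\`ag martingale
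of the filtration of $X$, with $K_0=0$ and $\E\sup_{t\le k}|K_t|<\infty$. Then
$\E K_{\tau\wedge k}=0$.
\end{Lemma}

The functions $u(t,z)$ below are of class $C^{1,2}$ and vanish at the origin. Their first
two $z$-derivatives are bounded, and $\partial_tu$ grows at most linearly in $z$, uniformly
for $t\le k$. Also $\E\sup_{t\le k}|X_t|<\infty$, see \cite[Theorem 25.18]{Sato}. So It\^o's
formula and Lemma \ref{l:os} give, for a stopping time $\sigma\le\infty$ and
$\eta:=\tau\wedge\sigma\wedge k$,
\begin{equation}\label{dynkin}
\E u(\eta,X_\eta)=\E\int_0^\eta(\partial_t+\cL)u(t,X_t)\,dt .
\end{equation}

\begin{proof}[Proof of the lower bound]
Fix $b>m$ and $h>0$. For $x\ge1$ put $Z_t:=-X_t-bt$ and $g(t):=\lambda\F(x+h+bt)$. Applying
\eqref{dynkin} and \eqref{fL} to $f(Z_t)\ge0$, we get
\[
\int_0^k\P\{\tau>t,\ Z_t\ge h\}\,dt\le\frac{\delta_h}{b-m}\int_0^k\P\{\tau>t\}\,dt
\quad\text{for all }k>0 .
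\]
Integration in $k$ against the measure $-dg(k)$ yields
\[
\int_0^\infty g(t)\P\{\tau>t,\ Z_t\ge h\}\,dt\le\frac{\delta_h}{b-m}\,\Sigma,
\qquad\Sigma:=\int_0^\infty g(t)\P\{\tau>t\}\,dt .
\]
Count the times $t$ at which $M_{t-0}\le x$, $Z_{t-0}<h$ and $X_t-X_{t-0}>x+h+bt$. At such
a time $X_t>x$, so there is at most one. The count has intensity
$g(t)\I\{M_{t-0}\le x,\ Z_{t-0}<h\}$. By Lemma \ref{l:os} for the compensated count,
$p:=\P\{M_\tau>x\}$ satisfies
\[
p\ \ge\ \int_0^\infty g(t)\P\{\tau>t,\ M_t\le x,\ Z_t<h\}\,dt
\ \ge\ \Bigl(1-\frac{\delta_h}{b-m}\Bigr)\Sigma-p\int_0^\infty g(t)\,dt .
\]
The last integral is $o(1)$, and $\Sigma\ge(m/b)H(x+h)$. Let $x\to\infty$, then
$h\to\infty$, and then $b\downarrow m$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Fix $b\in(0,m/\lambda)$ and $h>0$. The function $\Phi$ has to be smoothed. Take a smooth
probability density $\kappa$ supported in $[1,2]$ and put
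\[
\Psi(y):=\int\Phi(y+s)\kappa(s)\,ds,\qquad \psi(y):=-\Psi'(y)=\int w(y+s)\kappa(s)\,ds .
\]
For $\varepsilon\in(0,1/2)$ choose $R\ge2$ so large that Lemma \ref{l:Phi} applies and
$w(y+3)\ge(1-\varepsilon)w(y)$ for all $y\ge-r$. Then $\Psi$ is convex on $[-r,\infty)$, and
$\Psi\ge b$ on $(-\infty,-r]$ by \eqref{top}. Since $\int\kappa'=0$, for $y\ge-r$ and
$|v|\le1$ we have
\begin{equation}\label{psi}
|\psi'(y+v)|=\Bigl|\int\bigl(w(y)-w(y+v+s)\bigr)\kappa'(s)\,ds\Bigr|
\le2\varepsilon\|\kappa'\|_1\,\psi(y).
\end{equation}
Apply $\cL$ to $z\mapsto\Psi(x-z)$ at a point where $y:=x-z\ge-r$. The drift term
contributes $-m\psi(y)$. The compensated jumps with $|v|\ge1$ contribute at most
$\lambda(b+\varepsilon)\psi(y)$, by Lemma \ref{l:Phi} averaged against $\kappa$. The
remaining terms contribute at most $C\varepsilon\psi(y)$, by \eqref{psi} and Taylor's
formula, where $C$ depends only on $A$, $\Pi$ and $\kappa$. As $\lambda b<m$, we can fix
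$\varepsilon$ so small that the total is non-positive.

Put $g(t):=\psi(x+mt)$ for $x\ge R$. This function is non-increasing. By long-tailedness and
the equality in \eqref{psi}, $g(t)\sim\F(x+mt)$ and $g'(t)=o(g(t))$ as $x\to\infty$,
uniformly in $t\ge0$. With $\chi(z)=z-f(z)$ as before, let
\[
u(t,z):=\Psi(x-z)-\Psi(x+mt)-g(t)\chi(z+mt),\qquad\sigma:=\inf\{t:X_t>x+r\}.
\]
Exactly as in (a) and (b) above, $u(t,X_t)\ge0$ for $t<\sigma$, and
$u(\sigma,X_\sigma)\ge b-o(1)$ if $\sigma<\infty$. For $z\le x+r$, \eqref{fL} and $\chi\le h$
give
\[
(\partial_t+\cL)u(t,z)\le mg(t)+h|g'(t)|+\delta_hg(t)=(m+\delta_h+o(1))\,\F(x+mt).
\]
Hence \eqref{dynkin} with $k\to\infty$ yields
\[
(b-o(1))\,\P\{M_\tau>x+r\}\le(m+\delta_h+o(1))\,H(x)/\lambda .
\]
Let $x\to\infty$, and then $h\to\infty$ and $b\uparrow m/\lambda$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{l:os}]
For $j\ge1$ let $d:=k/j$, and let $\tau_j$ be the smallest point of $\{d,2d,\ldots,k\}$ that
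is not less than $\tau\wedge k$. Then
\[
K_{\tau_j}=K_d+\sum_{i=1}^{j-1}(K_{(i+1)d}-K_{id})\,\I\{\tau>id\}.
\]
The difference $K_{(i+1)d}-K_{id}$ is a function of $(X_s)_{s\le id}$ and of the increments
of $X$ after time $id$. By the martingale property, its mean over these increments is zero.
By Definition \ref{def1}, the increments are independent of the pair
$((X_s)_{s\le id},\I\{\tau>id\})$. So every term has mean zero, and $\E K_{\tau_j}=0$. As
$j\to\infty$, $\tau_j$ tends to $\tau\wedge k$ from the right. Right-continuity and
dominated convergence complete the proof.
\end{proof}

\end{document}
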